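# Permanent chimera states near a Hopf bifurcation under planar cross-coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that identical oscillators with linear, global, planar cross-coupling support chimera states that never collapse. The result holds for every planar oscillator near a supercritical Hopf bifurcation, whatever its nonisochronicity. It covers the van der Pol network and, in its periodic regime, the Rössler network. For an open set of parameters independent of the network size, an open set of initial conditions produces one synchronized cluster and a fixed fraction of oscillators spread along a closed curve. In time average their distribution is uniform to any prescribed accuracy. Any prescribed number of mutually desynchronized oscillators also occurs on an attracting torus. Neither nonisochronicity nor cross-coupling is necessary, although Stuart–Landau oscillators need one of the two.

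---

In a chimera state, identical and identically coupled oscillators divide into a synchronized group and a desynchronized one. Such states were found in a nonlocally coupled ring by Kuramoto and Battogtokh [1] and named by Abrams and Strogatz [2]. They need not last: in finite rings they can be long transients [3]. Attracting "weak" chimeras have been constructed rigorously [4], but those constructions use a network structure that global coupling lacks.

Much work has asked how little is needed for a chimera. Coexisting order and disorder under global coupling was seen by Kaneko [5] and by Nakagawa and Kuramoto [6]. Sethia and Sen [7] found chimeras in linearly coupled Stuart–Landau oscillators. They traced them to the coexistence of a fixed point and a cycle for one oscillator driven by the mean field, and listed their stability as an open problem. Yeldesbay, Pikovsky and Rosenblum [8] studied a related self-induced bistability. Hens, Mishra, Roy, Sen and Dana [9] observed chimeras in van der Pol and Rössler networks with planar cross-coupling (see also [10]). They attributed them to the cross-coupling and, for limit cycles, to nonisochronicity. Inhomogeneous and chimera states also appear without cross-coupling when the nonisochronicity is strong enough [11,12]. In these linearly coupled networks the evidence that the incoherent group survives is numerical, and we know of no published proof.

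Here we give a proof for a whole class of oscillators, starting from the picture of [7]. We work near the Takens–Bogdanov point of the driven oscillator, which is known from [13,14] and was located analytically for a solitary oscillator in [15]. The new step is to show that, after the recoil of the cluster is included, every Fourier harmonic of the interaction on the cycle is repulsive in the limit at this point. The mechanism is related to the dephasing near a saddle described by Han, Kurrer and Kuramoto [16]. An entropy estimate, uniform in the network size, then turns repulsion into incoherence.

We consider the network of [9],

$$\dot X_j=F(X_j)+K(P+\epsilon J)(\bar X-X_j),\qquad \bar X=\frac1N\sum_{k=1}^N X_k,\tag{1}$$

where $X=(x,y,\dots)\in\mathbb R^m$, $PX=(x,y,0,\dots)$ and $JX=(-y,x,0,\dots)$. We call a smooth family $F=F(X,\mu)$ a *Hopf oscillator* if it has the following properties.

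- The origin is an equilibrium with simple eigenvalues $\mu\pm i\omega(\mu)$, where $\omega(0)\ne0$. At $\mu=0$ the other eigenvalues have negative real parts.
- The normal form $\dot Z=(\mu+i\omega)Z-g|Z|^2Z$ has $\operatorname{Re}g>0$ at $\mu=0$.
- The critical left and right eigenvectors, with $v_Lv_R=1$, make $v_LPv_R$ and $v_LJv_R$ linearly independent over $\mathbb R$.

The last condition is automatic for $m=2$. Indeed $v_L\propto v_R^{*T}J$ there (a star denotes complex conjugation), so the first number is $1$ and the second is imaginary and nonzero. Exchanging the two eigenvalues if necessary, we write $g=|g|q$ with $q=e^{-i\gamma}$ and $0\le\gamma<\pi/2$. The nonisochronicity is $\tan\gamma$, and $Z_j=v_LX_j$ is the complex amplitude of oscillator $j$.

Our first example is the van der Pol oscillator $F=(y,\ b(1-x^2)y-x)$. Multiplying $x$ and $y$ by $\sqrt b$ leaves the coupling unchanged and gives a Hopf oscillator with $\mu=b/2$, $Z=x+iy$ and $g=1/8$. Thus $\gamma=0$.

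To measure incoherence we use the discrepancy of $M$ phases,

$$\mathcal D=\sup_{\text{arcs }I}\left|\frac{\#\{j:\varphi_j\in I\}}{M}-\frac{|I|}{2\pi}\right|.$$

A subcluster containing a fraction $\delta$ of the phases forces $\mathcal D\ge\delta$. We write $\langle\!\langle h\rangle\!\rangle=\limsup_{T\to\infty}T^{-1}\int_0^Th\,dt$.

**Theorem 1.** *For every Hopf oscillator and every $\delta>0$ there are a smooth simple closed curve $\mathcal U(\varphi)$ in $\mathbb C\setminus\{1\}$ and constants $M_0,p_0,B>0$ with the following property. For each $p_1\in(0,p_0)$ there is a nonempty open set of parameters $(\mu,K,\epsilon)$ such that, for all $N$ and $M\ge M_0$ with $p=M/N\in[p_1,p_0]$, all solutions of (1) from a nonempty open set of initial conditions satisfy:*

1. *$X_j-X_1\to0$ exponentially for $j\le N-M$, and $|Z_1|$ stays bounded away from zero.*
2. *$|Z_j/Z_1-\mathcal U(\varphi_j)|\le Bp$ for $j>N-M$ and all $t\ge0$, where the phases $\varphi_j$ advance at speeds bounded below by a positive constant.*
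3. *These $M$ phases obey $\langle\!\langle\mathcal D\rangle\!\rangle\le\delta$.*

The curve is fixed before $p_0$, so the error in item 2 can be made negligible compared with its size. The incoherent oscillators therefore fluctuate in both amplitude and phase relative to the cluster, as in [9].

**Theorem 2.** *For every Hopf oscillator, every $M\ge2$ and all sufficiently large $N$, there is a nonempty open set of parameters for which (1) has an attracting, normally hyperbolic two-torus. On it $N-M$ oscillators coincide. The other $M$ differ from the cluster and from one another at all times, and their phases along a closed curve are equally spaced up to $O(1/N)$.*

**Theorem 3.** *For the Stuart–Landau oscillator $\dot Z=(\mu+i\omega)Z-(1-i\tan\gamma)|Z|^2Z$, Theorems 1 and 2 also hold with $\epsilon=0$, for open sets of $(\tan\gamma,K/\mu)$ near $(1,\sqrt2-1)$. If $\epsilon=\gamma=0$, every solution converges in the rotating frame, so no such chimera exists.*

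We begin by reducing (1) to amplitude equations, with errors that do not depend on $N$.

**Lemma 1.** *Fix $C\in\mathbb C$ and $\rho,R,\tau>0$. There are a constant $L$, a nonempty open set of parameters independent of $N$, and rotating coordinates $(W_j,V_j)\in\mathbb C\times\mathbb R^{m-2}$ with the following property. As long as all $|W_j|\le R$, the conditions*

$$\|V_j\|<L,\qquad \|V_j-V_k\|<L|W_j-W_k|\quad(j\neq k)\tag{2}$$

*are preserved, and solutions satisfying them obey, in rescaled time,*

$$\dot W_j=q(\rho-|W_j|^2)W_j+C(\bar W-W_j)+e_j(t),\qquad |e_j|\le\tau,\quad|e_j-e_k|\le\tau|W_j-W_k|.\tag{3}$$

*Up to a common factor of constant modulus, $Z_j=W_j+O(\tau)$. For $m=2$ condition (2) is omitted.*

*Proof.* A polynomial change of variables [17] brings one oscillator to the form

$$\dot{\tilde Z}=(\mu+i\omega)\tilde Z-g|\tilde Z|^2\tilde Z+\dots,\qquad \dot Y=\Lambda Y+\dots,$$

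where $\Lambda$ is stable and the remainders are $O(|\tilde Z||Y|+|Y|^2+|\tilde Z|^4)$. Given $C_0\in\mathbb C$, the independence condition lets us choose $K$ and $K\epsilon$ of order $\mu$ with

$$K\,v_LPv_R+K\epsilon\,v_LJv_R=\mu C_0 .$$

Put $\tilde Z_j=\mu^{1/2}W_j$ and $Y_j=\mu^{3/2}V_j$. In the time $\mu t$,

$$\begin{aligned}\dot W_j&=(1+i\omega/\mu)W_j-g|W_j|^2W_j+C_0(\bar W-W_j)+C_1(\bar W-W_j)^*+\mu^{1/2}\mathcal E_1,\\ \mu\dot V_j&=\Lambda V_j+\Lambda_1(\bar W-W_j)+\mu^{1/2}\mathcal E_2 .\end{aligned}$$

Here $C_1$ and the real-linear map $\Lambda_1$ are bounded. The $\mathcal E_i$ are functions of $(W_j,V_j)$ and of network averages, the same for every $j$. They and their derivatives in $(W_j,V_j)$ are bounded on bounded sets, uniformly in $N$ and $\mu$.

In a norm adapted to $\Lambda$, both $V_j$ and $V_j-V_k$ are damped at a rate of order $1/\mu$. They are forced by terms of size $O(1/\mu)$ and $O(|W_j-W_k|/\mu)$ respectively, while $\log|W_j-W_k|$ changes at a bounded rate. Hence (2) is preserved for large $L$ and small $\mu$. Under (2), the term $\mu^{1/2}\mathcal E_1$ satisfies the bounds required of $e_j$.

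Replacing $W_j$ by $W_j+\mu C_1(\bar W-W_j)^*/(2i\omega)$ removes the $C_1$ term and adds errors of the same type of size $O(\mu)$. A uniform rotation and a rescaling of amplitude and time now give (3), with $C=C_0\rho\cos\gamma$. Small changes of $C_0$ can be absorbed in $e_j$, so the parameter set is open, and we may take $K\ne0$. ∎

We next describe the interaction within the incoherent group. Choose $w$ with $|w|^2=\rho$. An oscillator driven by a cluster at $w$ obeys

$$\dot u=f(u)=q(\rho-|u|^2)u+C(w-u).\tag{4}$$

Suppose that $w$ is a linearly stable zero of $f$, and that $f$ also has a hyperbolic stable cycle $U(\varphi)$. Near such a cycle there are smooth coordinates $(\varphi,r)$ in which $\dot\varphi=\Omega>0$ and $\dot r=-\kappa r$, with $\kappa>0$ [18].

Define periodic functions $H$, $A$, $\Theta$ by

$$H=C(U-w),\qquad \Omega A'+2\rho\cos\gamma\,A=\operatorname{Re}\frac Hw,\qquad \Theta=\operatorname{Im}\frac Hw+2\rho\sin\gamma\,A .$$

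Here $H$ is the direct signal of an oscillator on the cycle, and $A$ and $\Theta$ are the changes it induces in the amplitude and frequency of the cluster. With a dot denoting the Euclidean scalar product in $\mathbb C$, set

$$G(\varphi,\psi)=\nabla\varphi(U(\varphi))\cdot\big[CwA(\psi)+H(\psi)-i\Theta(\psi)U(\varphi)\big],\qquad Q(s)=\frac1{2\pi}\int_0^{2\pi}G(\varphi,\varphi-s)\,d\varphi .$$

**Lemma 2.** *For every $\gamma\in[0,\pi/2)$ there is a family $(\rho,C,w)$, depending on a small $d>0$, for which $w$ is stable and the cycle exists. As $d\to0$,*

$$\frac C\rho\to\frac{iq^2}{2(1+\sin\gamma)},\qquad d^2Q'(s)\to\sum_{k\ge1}a_k\cos ks\quad\text{uniformly in }s,\tag{5}$$

*where $a_1>a_2>\dots>0$ is summable. The family is continuous in $\gamma$, and the limits are locally uniform in $\gamma$.*

*Proof.* Put $\chi=\pi/4-\gamma/2$, $\zeta=e^{i\chi}$ and $\sigma=\sin\gamma$. Then $q=-i\zeta^2$, $\sigma=\cos2\chi$ and $\cos\gamma=\sin2\chi$. Take

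$$f(u)=\lambda u-q|u|^2u+q-\lambda,\qquad \lambda=2q-i+d^2(\nu-i/2),$$

with a real $\nu$ chosen below. For any zero $w$ of $f$, this has the form (4) with $\rho=|w|^2$ and $C=q\rho-\lambda$. At $d=0$ one zero is given by

$$w=-2\zeta^{-3}\cos\chi,\qquad\rho=2(1+\sigma),\qquad C=-i\zeta^4=iq^2,\qquad Cw=2i\zeta\cos\chi .$$

The Jacobian there has trace $-4(1+2\sigma)\cos\gamma<0$ and determinant $|\lambda-2q\rho|^2-\rho^2=(1+2\sigma)^2>0$. This zero therefore persists for small $d$ and is stable.

The cycle lies near the zero $u=1$. With $u=1+\zeta v$,

$$\dot v=2\operatorname{Im}v+d^2(\nu-i/2)v+2i\zeta|v|^2+i\zeta^3v^2+i\zeta^2|v|^2v .$$

Put $v=l(d^2\xi+id^3\eta/2)$, where $1/l=2(2\cos\chi+\cos3\chi)=2(1+2\sigma)\cos\chi$. After multiplying time by $d$ we obtain

$$\dot\xi=\eta+O(d),\qquad\dot\eta=-\xi+\xi^2+O(d).$$

The divergence of $f$ is $2\operatorname{Re}\lambda-4|u|^2\cos\gamma$. In the scaled time it equals

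$$2d(\nu-\kappa_0\xi)+O(d^2),\qquad \kappa_0=\frac{2\cos\gamma}{1+2\sigma}>0 .$$

The limiting system conserves $E=\eta^2/2+\xi^2/2-\xi^3/3$. Its small orbits have period $T(E)=2\pi(1+5E/6+\dots)$, and the mean of $\xi$ over the enclosed region is $\xi_c(E)=E/2+\dots$. Along such an orbit $\xi$ is an affine function of a squared Jacobi sine. By [19, Eq. 22.11.13],

$$\xi=\xi_0+\sum_{k\ge1}\xi_k\cos k\varphi,\qquad \xi_k\propto\frac{k\,\mathsf n^k}{1-\mathsf n^{2k}},$$

where the nome $\mathsf n>0$ tends to zero with $E$. Fix a small $E_0>0$ at which $T'>0$, $\xi_c'>0$ and $\mathsf n<1/4$, and choose $\nu=\kappa_0\xi_c(E_0)$.

By Green's formula, one turn changes $E$ by

$$2d\,\kappa_0\,\mathrm{Area}(E)\,[\xi_c(E_0)-\xi_c(E)]+O(d^2).$$

The implicit function theorem gives a cycle near $E=E_0$ with multiplier $1-\kappa_1d+O(d^2)$, where $\kappa_1>0$.

We now find its phase gradient. On a transversal section, the asymptotic phase is $-2\pi/T$ times the sum of the excess return times. Differentiating this sum gives a geometric series, so the derivative of the phase with respect to $E$ is

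$$-\frac{\beta}{d}+O(1),\qquad \beta=\frac{2\pi T'(E_0)}{\kappa_1T(E_0)}>0 .$$

Its derivative along the flow is bounded. Hence $d\,\nabla_{\xi,\eta}\varphi\to-\beta\nabla E$ on the section. The same limit holds uniformly along the cycle, because $\nabla\varphi$ solves the adjoint variational equation and $\nabla E$ solves its $d=0$ limit.

Next, $Q'(s)$ is minus the average of $\partial_\psi G(\varphi,\varphi-s)$, so we need the vector

$$\Xi=CwA'(\psi)+H'(\psi)-i\Theta'(\psi)U(\varphi).$$

Write $\Upsilon=ld^2\xi'(\psi)$, the prime denoting the derivative in phase. We have $U=1+O(d^2)$, $U'=\zeta\Upsilon+O(d^3)$ and $\Omega=O(d)$. Up to $O(d^3)$, therefore,

$$\frac{H'}{w}=\frac{i\zeta^8\Upsilon}{2\cos\chi},\qquad A'=-\frac{\Upsilon\sin8\chi}{16\cos^3\chi\,\sin2\chi},\qquad\Theta'=-\frac{\Upsilon\sin6\chi}{2\cos\chi\,\sin2\chi}.$$

It follows that $\Xi=O(d^2)$ and, up to $O(d^3)$,

$$\operatorname{Im}(\Xi/\zeta)=2A'\cos\chi-\Upsilon\cos4\chi-\Theta'\cos\chi=a_*\Upsilon,$$

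where

$$a_*=-\frac{2\sigma^3-\sigma}{1+\sigma}-(2\sigma^2-1)+\frac{4\sigma^2-1}{2}=\frac{(1-\sigma)(1+2\sigma)^2}{2(1+\sigma)}>0 .\tag{6}$$

In the coordinates $(\xi,\eta)$ the vector $\Xi$ is $(0,\,2a_*\xi'(\psi)/d)+O(1)$. Since $\partial_\eta E=\eta=(2\pi/T)\xi'(\varphi)$, we obtain

$$d^2Q'(s)\to\frac{4\pi a_*\beta}{T}\cdot\frac1{2\pi}\int_0^{2\pi}\xi'(\varphi)\xi'(\varphi-s)\,d\varphi=\frac{2\pi a_*\beta}{T}\sum_{k\ge1}k^2\xi_k^2\cos ks .$$

All these coefficients are positive, and $a_{k+1}/a_k\le16\mathsf n^2<1$. Every step is continuous and locally uniform in $\gamma$. ∎

The positivity of (6) for every $\gamma$ is what makes the result independent of the oscillator.

We now pass to the frame of the cluster. Write $W_1=w(1+\alpha)e^{i\theta}$ with $\alpha$ real, put $u_j=W_je^{-i\theta}$, and rotate the $e_j$ in the same way. With $h=C(\bar u-u_1)+e_1$, Eq. (3) becomes exactly

$$\begin{aligned}\dot\alpha+i(1+\alpha)\dot\theta&=-q\rho(1+\alpha)(2\alpha+\alpha^2)+h/w,\\ \dot u_j&=f(u_j)+Cw\alpha+h-i\dot\theta u_j+e_j-e_1 .\end{aligned}\tag{7}$$

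Choose a Euclidean norm in which the linearization of $f$ at $w$ is strictly contracting, and consider the region

$$\|u_j-u_1\|<p\ \ (j\le N-M),\qquad|\alpha|<L_1p,\qquad|r_j|<L_2p\ \ (j>N-M).\tag{8}$$

A *family* is a set of oscillators among the last $M$ whose distinct members initially satisfy $|r_j-r_k|<\operatorname{dist}(\varphi_j,\varphi_k)$.

**Lemma 3.** *There are $L_1,L_2,p_0,B_1>0$, depending only on $f$, with the following property. Let $\tau\le p\le p_0$, and let a solution of (3) start in (8) with its last $M$ oscillators partitioned into $n$ families. Then it remains in (8), the first $N-M$ oscillators synchronize exponentially, $\dot\varphi_j=\Omega+O(p)$, and*

$$\Big\langle\!\!\Big\langle\frac1{M^2}\sum_{j,k>N-M}Q'(\varphi_j-\varphi_k)\Big\rangle\!\!\Big\rangle\le B_1\Big(\frac nM+p+\frac\tau p\Big).\tag{9}$$

*Proof.* All constants below are independent of $N$, $M$, $n$, $p$ and $\tau$. In (8) we have $h=O(p)$, with a constant independent of $L_1$ and $L_2$ once $p$ is small. By the real part of the first equation in (7), the bound on $\alpha$ cannot be crossed if $L_1$ is large. Then $\dot\theta=O(p)$ and $\dot r_j=-\kappa r_j+O(p)$, with constants independent of $L_2$. So the bound on $r_j$ cannot be crossed if $L_2$ is large. For $j\le N-M$,

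$$\frac{d}{dt}(u_j-u_1)=Df(w)(u_j-u_1)+O(p)\,|u_j-u_1| ,$$

and these differences decay exponentially. Thus (8) is forward invariant, and (7) gives $\dot\varphi_j=\Omega+O(p)$.

For two members of one family, subtracting their equations gives

$$|\dot\varphi_j-\dot\varphi_k|+|\dot r_j-\dot r_k+\kappa(r_j-r_k)|=O(p)\big(\operatorname{dist}(\varphi_j,\varphi_k)+|r_j-r_k|\big).$$

The slope $\varrho=|r_j-r_k|/\operatorname{dist}(\varphi_j,\varphi_k)$ therefore obeys $\dot\varrho\le-\kappa\varrho+O(p)$ while $\varrho\le1$. It stays below $1$ and is eventually $O(p)$. By Gronwall's inequality the two phases never meet, so each family keeps its cyclic order.

Let $\Delta_j>0$ be the angle from $\varphi_j$ to the next member of its family, with $\Delta_j=2\pi$ for a family of one. Then $\sum_j\Delta_j=2\pi n$. Define

$$\Phi(t,\varphi)=\nabla\varphi(U(\varphi))\cdot[Cw\alpha+h-i\dot\theta U(\varphi)],$$

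which is $O(p)$ together with its $\varphi$-derivatives. For large $t$ we have $r_j=O(p)$ and $\varrho=O(p)$, so

$$\dot\Delta_j=\Phi(t,\varphi_j+\Delta_j)-\Phi(t,\varphi_j)+O\big((p^2+\tau)\Delta_j\big).$$

By Taylor's formula, the entropy $S=M^{-1}\sum_j\log\Delta_j$ satisfies

$$\dot S=\frac1M\sum_j\partial_\varphi\Phi(t,\varphi_j)+O\Big(\frac{pn}M+p^2+\tau\Big).\tag{10}$$

Up to $O(p^2+\tau)$ and exponentially decaying terms,

$$h=\frac pM\sum_kH(\varphi_k),\qquad\alpha=\frac pM\sum_kA(\varphi_k),\qquad\dot\theta=\frac pM\sum_k\Theta(\varphi_k).\tag{11}$$

The first relation follows from the definition of $h$. For the second, the difference of the two sides obeys a linear equation with damping $2\rho\cos\gamma$ and a forcing of the stated size. The third then follows from (7). To the same accuracy, the first term on the right of (10) is thus $pM^{-2}\sum_{j,k}\partial_\varphi G(\varphi_j,\varphi_k)$.

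The function $\partial_\varphi G(\varphi,\psi)-Q'(\varphi-\psi)$ has zero mean on every line $\varphi-\psi=\text{const}$. It therefore equals $\Omega(\partial_\varphi+\partial_\psi)\Psi$ for a smooth function $\Psi$ on the torus. Along the solution this is $\frac d{dt}\Psi(\varphi_j,\varphi_k)+O(p)$. Hence

$$\frac d{dt}\Big[S-\frac p{M^2}\sum_{j,k}\Psi(\varphi_j,\varphi_k)\Big]=\frac p{M^2}\sum_{j,k}Q'(\varphi_j-\varphi_k)+O\Big(\frac{pn}M+p^2+\tau\Big)+o(1).$$

The bracket is bounded above, since $S\le\log2\pi$. Averaging in time gives (9). ∎

*Proof of Theorem 1.* Let $R_k=M^{-1}\sum_je^{ik\varphi_j}$. The Erdős–Turán inequality [20] states that, for every integer $k_0\ge1$ and with an absolute constant,

$$\mathcal D\le\text{const}\Big(\frac1{k_0}+\sum_{k\le k_0}\frac{|R_k|}k\Big).$$

Since every $a_k$ is positive, this and the Cauchy–Schwarz inequality give a $\delta'>0$ such that $\langle\!\langle\sum_ka_k|R_k|^2\rangle\!\rangle\le\delta'$ implies $\langle\!\langle\mathcal D\rangle\!\rangle\le\delta$.

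Fix $d$ so small that the error in the second limit of (5) is below $\delta'/2$. For $n\le M/M_0$, inequality (9) then gives

$$\Big\langle\!\!\Big\langle\sum_ka_k|R_k|^2\Big\rangle\!\!\Big\rangle\le\frac{\delta'}2+d^2B_1\Big(\frac1{M_0}+p+\frac\tau p\Big).$$

Choose $M_0$ large, $p_0$ small and finally $\tau\ll p_1$, so that the right side is at most $\delta'$. Apply Lemma 1 with this $\tau$ and with $R$ exceeding all amplitudes in (8).

The conditions (2), (8) and the existence of a partition into at most $M/M_0$ families define an open set. It is nonempty: place the first $N-M$ oscillators at distinct points very near $w$, place the others at distinct points of the cycle, and take $V_j=0$. Items 1–3 follow from Lemma 3 and (2), with $\mathcal U=U/w$. ∎

The second group may thus start almost synchronized, and it still spreads along the whole curve.

For planar oscillators the set of initial conditions is also large in measure. Suppose that no arc of length $4L_2p$ contains more than $M/M_0$ of the initial phases. A greedy colouring then gives at most $M/M_0$ classes whose members are more than $2L_2p$ apart in phase, and each class is a family. Now draw the $W_j(0)$ independently and uniformly, the first $N-M$ from a small disc around $w$ and the rest from a thin annulus around the cycle, both of width proportional to $p$. For small $p_0$, the Glivenko–Cantelli theorem shows that a chimera results with probability tending to one as $N\to\infty$.

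*Proof of Theorem 2.* First take $e_j=0$ and $u_1=\dots=u_{N-M}$. The equations (7) for $\alpha$ and the last $M$ oscillators then depend smoothly on $p$. At $p=0$ they have an attracting normally hyperbolic $M$-torus, on which $\alpha=0$ and all $r_j=0$. Such a manifold persists uniquely under small perturbations [21], here with any prescribed finite smoothness in $p$. By (11), the flow on it is

$$\dot\varphi_j=\Omega+\frac pM\sum_kG(\varphi_j,\varphi_k)+O(p^2),$$

with the error small in $C^1$.

Using one phase as time and averaging replaces $G(\varphi_j,\varphi_k)$ by $Q(\varphi_j-\varphi_k)$. As in [22], equally spaced phases are an equilibrium of the averaged equations for the phase differences, with eigenvalues

$$\frac pM\sum_{j=0}^{M-1}Q'(2\pi j/M)\big(1-e^{2\pi ijk/M}\big),\qquad k=1,\dots,M-1 .$$

By (5), their real parts multiplied by $d^2/p$ converge as $d\to0$ to

$$\sum_{j\ge1}\Big(a_{jM}-\tfrac12a_{jM-k}-\tfrac12a_{jM-M+k}\Big).$$

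This is negative because the sequence $a_k$ decreases. Fix a small $d$. For all small $p$, the averaging theorem gives an exponentially stable periodic orbit within $O(p)$ of equal spacing. Perturbations that split the cluster decay as in Lemma 3. Restoring $\theta$, we obtain an attracting normally hyperbolic two-torus of (3) with $e_j=0$.

Now fix $N$ and let $\mu\to0$. Centre manifold reduction [17] eliminates the $V_j$. In the slow time, the time-one map of (1) becomes $C^1$-close to that of (3) with $e_j=0$, composed with a common rotation of all $W_j$. These rotations commute with the flow and preserve the torus, so the torus persists uniformly in the rotation angle. The same argument applies inside the cluster subspace, so by uniqueness the torus lies in that subspace. It also persists under small changes of the parameters. ∎

*Proof of Theorem 3.* For this oscillator $C_0=K(1+i\epsilon)/\mu$, so we need $C$ to be real. At $d=0$ we have $\operatorname{Im}C=\cos2\gamma$, which changes sign at $\gamma=\pi/4$. By the uniformity in Lemma 2, for every small $d$ there is a $\gamma$ with $\operatorname{Im}C=0$, and it tends to $\pi/4$ as $d\to0$. Then $K/\mu=C/(\rho\cos\gamma)\to\sqrt2-1$. Small changes of $\gamma$ and $K/\mu$ are absorbed in $e_j$, so the two proofs above apply.

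For $\epsilon=\gamma=0$, the network in the rotating frame is a gradient flow of the coercive polynomial

$$\sum_j\Big(\tfrac12|Z_j|^4-\mu|Z_j|^2+K|Z_j-\bar Z|^2\Big).$$

Bounded orbits of analytic gradient flows converge [23]. If $|Z_1|$ stays away from zero, the ratios $Z_j/Z_1$ converge and cannot circulate along a closed curve. ∎

The construction also says where to look. By (5), the chimeras lie near

$$K\,v_LPv_R+K\epsilon\,v_LJv_R=\mu\,\frac{\sin2\gamma+i\cos2\gamma}{2\cos\gamma\,(1+\sin\gamma)} .$$

For the van der Pol network this means small $b$, $K\epsilon\approx b/4$ and $|K|\ll b$. The proof uses only the isochronous limit $\gamma=0$ of this oscillator. It applies equally to the Stuart–Landau oscillator with $\gamma=0$, which is exactly isochronous.

We turn to the second example of [9], the Rössler oscillator

$$\dot x=-y-z,\qquad\dot y=x+ay,\qquad\dot z=bx+z(x-c),$$

with $b=0.4$ and $c=4.5$ as there, and with $a$ as the bifurcation parameter. The Hurwitz determinant at the origin is $ca^2-(1+c^2)a+bc$. It has a simple zero at $a\approx0.08628$. There a pair of eigenvalues crosses the imaginary axis transversally, with $\omega^2=1+b-ac\approx1.0117$, and the third eigenvalue is $a-c<0$.

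Eliminating $y$ and $z$ gives $D(\partial_t)x=x\,\mathcal L(\partial_t)x$, where $\mathcal L(s)=s+1/(s-a)$ and $D(s)=(s+c)\mathcal L(s)+b$. The third-order expansion in the amplitude of $x$ yields

$$-gD'(i\omega)=x_0[\mathcal L(0)+\mathcal L(i\omega)]+x_2[\mathcal L(2i\omega)+\mathcal L(-i\omega)],$$

with

$$x_0=\frac{2\operatorname{Re}\mathcal L(i\omega)}{D(0)}\approx0.00327,\qquad x_2=\frac{\mathcal L(i\omega)}{D(2i\omega)}\approx0.0067+0.0098i .$$

The right side is approximately $-0.0535+0.0091i$, and $D'(i\omega)\approx8.93+1.25i$. Hence $\operatorname{Re}g\approx0.0057>0$.

Finally, with $k=1/(i\omega-a)$, the eigenvectors are $v_R\propto(1,k,\ast)$ and $v_L\propto(1,-k,\ast)$. The ratio $v_LPv_R/v_LJv_R=(k-1/k)/2$ has nonzero imaginary part. The Rössler system is therefore a Hopf oscillator, and Theorems 1 and 2 apply to its cross-coupled network.

In summary, planar cross-coupling produces permanent chimeras near the onset of oscillation for every planar oscillator with a supercritical Hopf bifurcation, and for higher-dimensional ones under a generic condition. The two ingredients proposed in [9] can each be dispensed with, though for Stuart–Landau oscillators not both at once.

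The theorems do not reach the parameter values simulated in [9], namely $b=3$ for the van der Pol network and the chaotic Rössler regime. The incoherent fraction, though independent of $N$ in Theorem 1, is small, and the curve shrinks as $\delta\to0$. The curve does not encircle the origin, so the two groups share a mean rotation frequency and differ by a persistent modulation. Theorem 1 also leaves open whether the incoherent group eventually forms many subclusters, each holding at most a fraction $\delta$ of it. Theorem 2 excludes this, but with parameters that depend on $M$ and $N$.

---

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).

[4] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015); C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

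[5] K. Kaneko, Physica D **41**, 137 (1990).

[6] N. Nakagawa and Y. Kuramoto, Prog. Theor. Phys. **89**, 313 (1993).

[7] G. C. Sethia and A. Sen, Phys. Rev. Lett. **112**, 144101 (2014).

[8] A. Yeldesbay, A. Pikovsky and M. Rosenblum, Phys. Rev. Lett. **112**, 144103 (2014).

[9] C. R. Hens, A. Mishra, P. K. Roy, A. Sen and S. K. Dana, arXiv:1409.0647.

[10] A. Mishra et al., arXiv:1506.00836.

[11] H. Daido and K. Nakanishi, Phys. Rev. Lett. **96**, 054101 (2006).

[12] K. Premalatha et al., arXiv:1503.07004.

[13] P. J. Holmes and D. A. Rand, Quart. Appl. Math. **35**, 495 (1978).

[14] M.-L. Chabanol, V. Hakim and W.-J. Rappel, Physica D **103**, 273 (1997).

[15] N. Thomé, M. Wolfrum and K. Krischer, arXiv:2503.13616.

[16] S. K. Han, C. Kurrer and Y. Kuramoto, Phys. Rev. Lett. **75**, 3190 (1995).

[17] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004).

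[18] A. Guillamon and G. Huguet, SIAM J. Appl. Dyn. Syst. **8**, 1005 (2009).

[19] *NIST Digital Library of Mathematical Functions*, Chap. 22.

[20] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[21] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).

[22] P. Ashwin and J. W. Swift, J. Nonlinear Sci. **2**, 69 (1992).

[23] S. Łojasiewicz, in *Seminari di Geometria 1982–1983* (Università di Bologna, 1984), p. 115.
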